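# Robust Forecast Aggregation with Limited Higher-order Information

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the aggregation of $n$ forecasts based on overlapping information, when experts may also be asked to predict one another's reports. Frongillo, Monroe, Neyman and Waggoner asked for the optimal worst-case error when such queries are limited in complexity. They proposed three measures: the number $q$ of queries, their order of reasoning $d$, and the number $a$ of experts involved in any one query. In the partial information model, they solved the problem for $q$ alone and gave bounds for linear rules with $d=a$ and $q$ unlimited.

We treat all three budgets together and allow nonlinear, random rules. The answer is governed by
$$\Psi=\min\{d^2,\ a^2,\ a\ln(1+q/a)\}.$$
The best rule explains a $\Theta(\min\{1,\Psi/n\})$ fraction of the variance. Whenever $a\le n/2$, its error is $\exp(-\Theta(\Psi/n))$. In particular, $O(n)$ queries of order $O(\sqrt n)$ achieve any fixed accuracy, but polynomially many queries can do so only if $a=\Omega(n/\log n)$. With unlimited queries, linear rules are exactly optimal. For the larger class of projective substitutes, we show that no number of queries of any order can guarantee more than a $4/n$ fraction of the variance.

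## 1 Introduction

A retailer asks $n$ analysts how far next quarter's revenue will depart from its usual level. The departure is the sum of many independent pieces of news. Some reach one analyst, some reach a few, and some reach everyone. The retailer does not know who has heard what. Adding the forecasts counts shared news many times, while averaging them nearly erases private news.

The retailer can learn about the overlap by asking one analyst to predict a colleague's forecast. A third analyst can then predict that prediction, and so on. These questions are costly. There may be too many of them, they may be nested too deeply, or one of them may require thinking about too many colleagues. *How accurate can the aggregate be when all three costs are limited?*

Pan, Chen and Kong [13] proposed judging peer predictions by how much they lower the minimax regret against an omniscient benchmark. For two experts and a binary decision, they prove lower bounds through Yao's principle, and their aggregators compare what is reported with what was predicted. We study a similar question for many experts estimating a real quantity.

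The problem we solve is the central question of Frongillo, Monroe, Neyman and Waggoner [6]: find the optimal worst-case error under complexity constraints on the queries. Their results leave open how the constraints interact, and whether nonlinear rules can beat their bounds for limited reasoning.

### 1.1 Summary of Results

Regret here is the worst-case mean squared error, divided by the variance of the target. Table 1 compares our results with earlier ones.

| Setting | Earlier regret bounds | This paper |
|---|---|---|
| Projective substitutes | $\ge1-4/n$ using forecasts only [10] | $\ge 1-\frac{4n}{(n+1)^2}$ using any queries |
| Partial information, $q$ unlimited, $d=a=k<n$ | Linear rules [6]: $1-\Theta(k^2/n)$ if $k=o(\sqrt n)$, and $O(e^{-4k/\sqrt n})$ if $k=\omega(\sqrt n)$ | $e^{-\Theta(k^2/n)}$ over all rules, with linear rules exactly optimal |
| Partial information, any $q,d,a$ | $1-q/n$ if only $q\le n$ is limited [6] | $1-\Theta(\min\{1,\Psi/n\})$ |
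| The same, with $a\le n/2$ | As above | $e^{-\Theta(\Psi/n)}$ |

*Table 1: Optimal regret. All implicit constants in the last column are absolute.*

**Substitutable signals.** We begin with a negative result. Under projective substitutes, additional queries improve the guaranteed fraction of explained variance by at most a constant factor (Theorem 3.1). Thus the positive results of [6] do not extend to this class of correlated signals.

**Unlimited number of queries.** We next turn to the partial information model. We reduce arbitrary aggregators to low-degree polynomials and obtain the exact optimal regret (Theorems 4.3 and 4.4).

**Limited number of queries.** Our main result is a pair of matching bounds (Theorems 5.1 and 5.4). The lower bound gives all information to a random subset of experts that no query covers well. The upper bound uses small random panels whose members repeatedly predict the error of a running estimate.

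**Extension: small regret without an agent budget.** Regret $e^{-\ell}$ is attainable with $n\ell+O(n)$ queries and the optimal order $O(\sqrt{n\ell})$ (Theorem 6.1).

### 1.2 Related Work

Robust forecast aggregation originates with Arieli, Babichenko and Smorodinsky [1]. Neyman and Roughgarden [11] introduced projective substitutes and the normalization we use. Peer predictions drive the surprisingly popular rule [14] and the pivoting method [12]. Their worst-case value for two experts is studied in [8, 13].

The closest work is [6], from which we take the query framework and the complexity measures. It uses a version of the partial information model of [15]. Intersection queries, and the connection between linear rules and polynomial approximation, are also due to [6].

Several of our tools come from approximate inclusion-exclusion [7, 9] and the approximate degree of OR [3, 17]. We use a degree lower bound from that literature. We also borrow its idea of treating small sets exactly and large sets approximately.

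The term $a\ln(1+q/a)$ parallels the tradeoff between the degree and the coefficient weight of polynomials approximating OR [4, 16]. Our aggregators have unrestricted coefficients, so we argue by random restriction, a standard method in circuit complexity.

Our aggregator is a minibatch Chebyshev iteration. Variance bounds for such recurrences were developed for stochastic power iteration [5] and heavy-ball methods [2], and our expansion of the noise follows the approach of [5]. Here we allow batches so small that the variance grows exponentially, and compensate by averaging independent panels. The lower bound shows that this exponential cost is necessary.

## 2 Problem Statement

An *information structure* $\pi$ is a joint distribution of a target $Y$ and signals $S_1,\dots,S_n$. We assume that $\mathbb EY=0$, that $0<\mathbb EY^2<\infty$, and that the signals together determine $Y$. Expert $i$ knows $\pi$ and observes $S_i$.

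In the *partial information model*, there are independent, mean-zero variables $X_T$ with variances $\sigma_T^2\ge0$, one for each nonempty $T\subseteq[n]$. We have
$$Y=\sum_TX_T,\qquad S_i=(X_T)_{T\ni i}.$$

**Higher-order information.** An aggregator has a finite list of queries. Query $v$ has an *owner* $i(v)\in[n]$ and a set $N(v)$ of earlier queries, its *parents*. Its answer is
$$Q_v=\Gamma_v\Big(\text{the conditional law of }\big(Y,(Q_u)_{u\in N(v)}\big)\text{ given }S_{i(v)}\Big),$$
where $\Gamma_v$ is measurable. The output $A$ is a measurable function of the answers. A random aggregator draws its queries and output function in advance, independently of the signals, and announces them.

Every DAG-elicitable query of [6] has this form, because the report maximizing an expected payment depends only on the displayed law. Our lower bounds hold even if $\Gamma_v$ and the output function depend on $\pi$, provided the owners and parents do not.

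Our upper bounds use only *linear* aggregators. Each query asks for the conditional mean of a linear combination of $Y$ and earlier answers, and the output is linear in the answers. Quadratic scoring elicits these queries.

**Budgets.** The *order* of an aggregator is the largest number of queries in a chain in which each is a parent of the next. Let $\mathcal A(v)$ be the set of owners of $v$ and its ancestors. The *agent complexity* is $\max_v|\mathcal A(v)|$.

An aggregator *meets the budgets* $(q,d,a)$ if it always has at most $q$ queries, order at most $d$, and agent complexity at most $a$. Budgets are positive integers, and $q=\infty$ means that the number of queries is unrestricted. Agent complexity never exceeds $q$ or $n$, so we assume throughout that
$$a\le\min\{q,n\}.$$

**Benchmark and regret.** The omniscient benchmark outputs $Y$. The *loss* of an aggregator on $\pi$ is $\mathbb E(A-Y)^2/\mathbb EY^2$. Its *regret* on a family of structures is the supremum of its loss. This is the quantity called error in [6].

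Let $\operatorname{Reg}(q,d,a)$ be the infimum of the regret in the partial information model, over random aggregators meeting the budgets. For finite $q$, write
$$\kappa=\ln(1+q/a)\ge\ln2,\qquad \Psi=\min\{d^2,a^2,a\kappa\}.$$

As in [13], we use the easy direction of Yao's principle [18]. If a distribution over structures gives every deterministic aggregator meeting the budgets an expected loss of at least $\beta$, then $\operatorname{Reg}(q,d,a)\ge\beta$.

## 3 Warm-up: Substitutable Signals

For $B\subseteq[n]$, put $S_B=(S_i)_{i\in B}$ and $Y_B=\mathbb E[Y\mid S_B]$. Define
$$\Delta(B,D)=\mathbb E\big(Y_B-\mathbb E[Y_B\mid S_D]\big)^2.$$
A structure satisfies *projective substitutes* [11] if $\Delta(B\cup\{i\},D\cup\{i\})\le\Delta(B,D)$ for all $B,D,i$.

**Theorem 3.1.** *For every $n\ge2$, there is a structure satisfying projective substitutes on which every aggregator has loss at least $1-4n/(n+1)^2$, whatever its budgets.*

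We start from the common-signal example of [6, 10], in which a single peer prediction permits perfect aggregation. We then hide the common signal by secret sharing, a device used for weak substitutes in [11]. Any two experts could recover this signal by pooling their observations, but no query reveals their shares. The proof is in Appendix A.

Extremized averaging, which uses forecasts alone, has regret at most $1-\frac{3\sqrt3}{2n}+O(n^{-2})$ on this class [11]. Additional queries therefore cannot improve on the $1/n$ rate. From now on we work in the partial information model.

## 4 Unlimited Number of Queries

This section limits only order and agent complexity. Its proofs are in Appendix B.

### 4.1 Lower Bound

Call a structure *Gaussian on $R\subseteq[n]$* if all $X_T$ are Gaussian and $\sigma_T=0$ unless $T\subseteq R$. For a deterministic aggregator of order at most $d$, define its *effective degree*
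$$h(R)=\min\Big\{d,\ \max_{v:\,i(v)\in R}|\mathcal A(v)\cap R|\Big\},$$
where an empty maximum is zero. A set function has *degree at most $h$* if it has the form
$$p(T)=\sum_{U\subseteq T,\ 1\le|U|\le h}c_U.$$

**Lemma 4.1.** *On a structure that is Gaussian on $R$, the loss of a deterministic aggregator is at least*
$$\mathcal L(p):=\frac{\sum_T\sigma_T^2(1-p(T))^2}{\sum_T\sigma_T^2}$$
*for some $p$ of degree at most $h(R)$.*

It remains to choose the variances. Let
$$E(m,k)=\min_{\deg g\le k,\ g(0)=1}\ \max_{w\in[m]}|g(w)|,$$
where $g$ ranges over real univariate polynomials.

**Lemma 4.2.** *Let $|R|=m\ge1$.*

*(a) For every integer $k\ge0$, some Gaussian structure on $R$ has $\mathcal L(p)\ge E(m,k)^2$ for all $p$ of degree at most $k$.*

*(b) For every real $x>0$, some Gaussian structure on $R$ has*
$$\mathcal L(p)\ge1-\frac{4h(h+x)^2}{xm}$$
*for all integers $h\ge0$ and all $p$ of degree at most $h$.*

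In part (b), one structure handles all degrees. We need this in Section 5, where the effective degree is random.

**Theorem 4.3.** *With $k=\min\{d,a\}$, we have $\operatorname{Reg}(\infty,d,a)\ge E(n,k)^2$.*

### 4.2 Upper Bound

**The intersection aggregator.** We use the intersection queries of [6]. Put $I_U=\sum_{T\supseteq U}X_T$, so that $I_\emptyset=Y$. For each $U$ with $1\le|U|\le k$, one member $i\in U$ predicts $I_{U\setminus\{i\}}$. The answer is $I_U$.

Take $g$ attaining $E(n,k)$ and write $1-g(w)=\sum_{j=1}^k\gamma_j\binom wj$. The output is $\sum_U\gamma_{|U|}I_U$.

**Theorem 4.4.** *The intersection aggregator is optimal among all aggregators. That is, $\operatorname{Reg}(\infty,d,a)=E(n,k)^2$ for $k=\min\{d,a\}$.*

**Corollary 4.5.** *If $k=\min\{d,a\}<n$, then $\operatorname{Reg}(\infty,d,a)=\exp(-\Theta(k^2/n))$.*

With unlimited queries, order and agent complexity are thus interchangeable. The next section shows that they behave very differently once queries are counted.

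## 5 Limited Number of Queries

We now impose all three budgets. The proofs are in Appendix C.

### 5.1 Lower Bound

**Theorem 5.1.** *There is an absolute constant $C$ such that*
$$\operatorname{Reg}(q,d,a)\ge1-C\Psi/n.$$
*If $a\le n/2$, then also $\operatorname{Reg}(q,d,a)\ge\exp(-C\Psi/n)$.*

Nature informs only a random set $R$ of experts. Queries owned by anyone else have constant answers. The following lemma shows that the remaining queries involve few informed experts.

**Lemma 5.2.** *Suppose $a\ge30\kappa$. Let $m=\lceil30\kappa n/a\rceil$ and $x=ma/n$. Then $m\le n$ and $30\kappa\le x\le32\kappa$. For a uniformly random $m$-element set $R$, every deterministic aggregator meeting the budgets satisfies*
$$\Pr[h(R)\ge2x+z]\le2^{-z-1}\qquad\text{for all }z\ge0.$$

### 5.2 Upper Bound

Let $\chi_t$ be the shifted Chebyshev polynomial defined by
$$\chi_t(\lambda)=\cos t\varphi\quad\text{when }\cos\varphi=1-\lambda.$$
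For $P=\sum_tc_t\chi_t$, put $\|P\|=\sum_t|c_t|$.

**The momentum aggregator.** Its parameters are a polynomial $P=\sum_{t=0}^kc_t\chi_t$ with $P(0)=1$, a batch size $s$, and a number $M$ of independent panels.

Each panel starts from $A_0=0$. For $t=0,\dots,k-1$, it draws $s$ experts uniformly with replacement and asks each for
$$\mathbb E[Y-A_t\mid S_i].$$
With $B_t$ the average answer, it sets
$$A_1=B_0,\qquad A_{t+1}=2A_t-A_{t-1}+2B_t\quad(t\ge1).$$
The output is the average of $\sum_tc_tA_t$ over the panels.

All draws are made in advance. The aggregator has $Mks$ queries, order at most $k$, and agent complexity at most $ks$.

Each answer is the expert's own forecast minus her prediction of the panel's estimate. This comparison between report and prediction, which we repeat with momentum, resembles the one behind the threshold aggregator of [13].

For any linear aggregator, we can write $Y-A=\sum_Tr(T)X_T$, where the *residual coefficients* $r(T)$ depend only on the aggregator's random choices. Its regret is $\max_{T\ne\emptyset}\mathbb E\,r(T)^2$.

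**Lemma 5.3.** *Let $T\ne\emptyset$, $\lambda=|T|/n$ and $\tau=\min\{1,k^2\lambda\}$. The momentum aggregator satisfies*
$$\mathbb E\,r(T)^2\le P(\lambda)^2+\|P\|^2\,\tau\,\frac{e^{4k/s}-1}{M}.$$

The budgets allow $s\approx a/k$ and $M\approx q/a$. The variance term is then small when $k^2/a$ is small compared with $\ln(1+q/a)$. This is the same threshold that appears in the lower bound.

**Theorem 5.4.** *For all budgets, some random linear aggregator meeting them has regret at most $\exp(-2^{-17}\Psi/n)$.*

Theorems 5.1 and 5.4 together give our main result.

**Corollary 5.5.** *For all budgets,*
$$1-\operatorname{Reg}(q,d,a)=\Theta(\min\{1,\Psi/n\}).$$
*For $a\le n/2$,*
$$\operatorname{Reg}(q,d,a)=\exp(-\Theta(\Psi/n)).$$

To interpret this, fix a target regret in $(0,1)$ and let constants depend on it. Without an agent budget, $O(n)$ queries and order $O(\sqrt n)$ suffice simultaneously, and both are optimal.

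With an agent budget $a$ above a sufficiently large multiple of $\sqrt n$, the least sufficient $q\ge a$ satisfies $\ln(1+q/a)=\Theta(n/a)$. Agent complexity $\Theta(\sqrt n)$ therefore costs $\exp(\Theta(\sqrt n))$ queries.

## 6 Extension: Small Regret without an Agent Budget

The second formula in Corollary 5.5 needs some restriction on $a$, since $\operatorname{Reg}(n,n,n)=0$ [6]. When $a=n$, we can reach small regret with far fewer queries than Theorem 5.4 uses, while keeping the optimal order. The proof is in Appendix D.

**Theorem 6.1.** *For every integer $1\le\ell\le n$, some random linear aggregator has regret at most $e^{-\ell}$, uses $n\ell+O(n)$ queries, and has order $O(\sqrt{n\ell})$. Every aggregator with this regret has order $\Omega(\sqrt{n\ell})$.*

## 7 Conclusion and Discussion

In the partial information model, we have determined the value of higher-order information up to constant factors under any combination of the three budgets. Linear queries achieve this value. Shallow reasoning is compatible with few queries, whereas reasoning about few colleagues requires many.

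We have not optimized the constants. For $a>n/2$, we also do not determine the optimal number of queries as the regret tends to zero. Finally, Theorem 3.1 raises the question of which assumptions between partial information and projective substitutes keep peer predictions useful.

## A Missing Proofs in Section 3

### A.1 Proof of Theorem 3.1

Let $Z,H_1,\dots,H_n$ be independent standard Gaussians. Put $Y=Z+\sum_iH_i$ and $W_i=Z+H_i$.

For each pair $i<j$, draw an independent uniform $V_{ij}\in[0,1)$. Give expert $i$ the share $V_{ij}$ and expert $j$ the share $V_{ij}+\Phi(Z)\bmod1$, where $\Phi$ is the standard Gaussian distribution function. The signal $S_i$ consists of $W_i$ and all of $i$'s shares.

One expert's shares are jointly independent of $(Z,H_1,\dots,H_n)$. Any two experts' shares determine $Z$.

**Projective substitutes.** For nonempty $B$, the variable $Z+\sum_{i\in B}H_i$ is determined by $S_B$. The other $H_i$ are independent of $S_B$. Hence
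$$Y_B=Z+\sum_{i\in B}H_i.$$
The summands $H_i$ with $i\in B\setminus D$ are independent of $S_D$ and the other summands jointly. So $\Delta(B,D)\ge|B\setminus D|$, which also holds for empty $B$.

If $B\cap D\ne\emptyset$, the other summands add up to $Y_{B\cap D}$, which is determined by $S_D$. In that case equality holds. Therefore
$$\Delta(B\cup\{i\},D\cup\{i\})=|B\setminus(D\cup\{i\})|\le\Delta(B,D).$$

**The loss.** We show by induction that $Q_v$ is a function of $W_{i(v)}$. If this holds for the parents of $v$, then $(Y,(Q_u)_{u\in N(v)})$ is a function of $(Z,H_1,\dots,H_n)$. Its conditional law given $S_{i(v)}$ does not depend on the shares, which completes the induction.

Thus no aggregator does better than $\mathbb E[Y\mid W_1,\dots,W_n]$. By Gaussianity and symmetry, this is a multiple of $W=\sum_iW_i$. We have $\operatorname{Cov}(Y,W)=2n$, $\operatorname{Var}W=n(n+1)$ and $\operatorname{Var}Y=n+1$. Its loss is therefore $1-4n/(n+1)^2$. ∎

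## B Missing Proofs in Section 4

### B.1 Proof of Lemma 4.1

Define a family $\mathcal U_v$ for each query $v$, with owner $i=i(v)$. If $i\notin R$, let $\mathcal U_v$ be empty. Otherwise let
$$\mathcal U_v=\{\{i\}\}\cup\{U\cup\{i\}:U\in\mathcal U_u,\ u\in N(v)\}.$$
By induction, every $U\in\mathcal U_v$ is contained in $\mathcal A(v)\cap R$, and its size is at most the length of the longest chain ending at $v$. Hence $|U|\le h(R)$.

We claim that $Q_v$ is almost surely a function of $(I_U)_{U\in\mathcal U_v}$. If $i\notin R$, then $S_i$ is constant, and so is $Q_v$.

Suppose $i\in R$. By induction, $Y$ and the parents' answers are functions of the $I_U$ with $U=\emptyset$ or $U\in\bigcup_{u\in N(v)}\mathcal U_u$. For each such $U$,
$$I_U=I_{U\cup\{i\}}+\sum_{T\supseteq U,\ i\notin T}X_T.$$
The first terms are determined by $S_i$, and the second terms are jointly independent of $S_i$. The conditional law defining $Q_v$ therefore depends only on the first terms. This proves the claim.

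The output is thus a function of the $I_U$ with $U\subseteq R$ and $1\le|U|\le h(R)$. These variables and $Y$ are jointly Gaussian with mean zero. The best predictor of $Y$ from them is linear:
$$\sum_Uc_UI_U=\sum_Tp(T)X_T.$$
Its loss is $\mathcal L(p)$. ∎

### B.2 Proof of Lemma 4.2

**Part (a).** Consider $\sum_{w=1}^m\nu_wg(w)^2$, where $\nu$ is a probability vector, $\deg g\le k$ and $g(0)=1$. This is linear in $\nu$, which ranges over a compact convex set, and convex in $g$. By the minimax theorem, some $\nu$ makes it at least $E(m,k)^2$ for all such $g$.

Set $\sigma_T^2=\nu_{|T|}/\binom m{|T|}$ for nonempty $T\subseteq R$. The average of $1-p(T)$ over the $w$-element subsets of $R$ is
$$g(w)=1-\sum_{U\subseteq R}c_U\binom w{|U|}\Big/\binom m{|U|}.$$
This has degree at most $k$ and satisfies $g(0)=1$. Jensen's inequality gives $\mathcal L(p)\ge\sum_w\nu_wg(w)^2\ge E(m,k)^2$.

**Part (b).** For $\theta\in(0,\pi/2)$, write $t=\sin^2\theta$ and define the measure
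$$d\eta=\frac{4x}{\pi m}\,\frac{d\theta}{\sin^2\theta}.$$
For nonempty $T\subseteq R$, set
$$\sigma_T^2=\frac{\mathbf 1\{|T|=1\}}m+\int t^{|T|}(1-t)^{m-|T|}\,d\eta.$$
The integral is finite because $|T|\ge1$. The total variance is at least $1$. It therefore suffices to show that
$$G:=\sum_T\sigma_T^2\big(2p(T)-p(T)^2\big)\le\frac{4h(h+x)^2}{xm}.$$

Let $\bar p(t)=\sum_{U\subseteq R}c_Ut^{|U|}$. This is the mean of $p(T)$ when $T$ contains each element of $R$ independently with probability $t$. Also $\bar p'(0)=\sum_{i\in R}p(\{i\})$. Using $p(\emptyset)=0$ and Jensen's inequality, we get
$$G\le\frac2m\bar p'(0)+\int(2\bar p-\bar p^2)\,d\eta.$$

The function
$$\frac{\sin((2j-1)\theta)}{\sin\theta}=1+2\sum_{l=1}^{j-1}\cos2l\theta$$
is a polynomial in $t$ of degree exactly $j-1$. Its value at $t=0$ is $2j-1$, and its integral over $\theta\in(0,\pi/2)$ is $\pi/2$. Since $\bar p(0)=0$, we can expand
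$$\bar p(\sin^2\theta)=\sin\theta\sum_{j=1}^hb_j\sin((2j-1)\theta).$$
The functions $\sin((2j-1)\theta)$ are orthogonal on $(0,\pi/2)$, each with squared norm $\pi/4$. Consequently
$$\bar p'(0)=\sum_j(2j-1)b_j,\qquad\int\bar p\,d\eta=\frac{2x}m\sum_jb_j,\qquad\int\bar p^2\,d\eta=\frac xm\sum_jb_j^2.$$
Maximizing over each $b_j$ gives
$$G\le\frac1m\sum_{j=1}^h\big(2(2j-1+2x)b_j-xb_j^2\big)\le\sum_{j=1}^h\frac{(2j-1+2x)^2}{xm}\le\frac{4h(h+x)^2}{xm}.\qquad∎$$

### B.3 Proofs of Theorems 4.3 and 4.4

For $R=[n]$ we have $h(R)\le k$. Lemmas 4.1 and 4.2(a) give Theorem 4.3.

The intersection aggregator has order and agent complexity at most $k$. The coefficient of $X_T$ in its output is $\sum_j\gamma_j\binom{|T|}j=1-g(|T|)$. Its regret is therefore $\max_{w\in[n]}g(w)^2=E(n,k)^2$. ∎

### B.4 Proof of Corollary 4.5

We use the following result of [3]; see also [17, Theorem 1].

> For $2^{-m}\le\varepsilon\le1/3$, every real polynomial that is within $\varepsilon$ of OR at all points of $\{0,1\}^m$ has degree $\Omega(\sqrt{m\ln(1/\varepsilon)})$.

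Let $0\le k<m$, and let $g$ attain $E(m,k)$. The identity $\sum_{w=0}^m(-1)^w\binom mwg(w)=0$ gives $E(m,k)\ge2^{-m}$. The polynomial $1-g(y_1+\dots+y_m)$ approximates OR within $E(m,k)$. So either $E(m,k)>1/3$ or the quoted result applies. In both cases,
$$E(m,k)^2\ge\tfrac19\exp(-C_0k^2/m)\qquad(k<m)\tag{1}$$
for an absolute constant $C_0$.

Now let $k=\min\{d,a\}$. Lemmas 4.1 and 4.2(b), with $R=[n]$ and $x=k$, give the first bound below. Theorem 4.3 and (1) give the second.
$$\operatorname{Reg}(\infty,d,a)\ge1-\frac{16k^2}n,\qquad\operatorname{Reg}(\infty,d,a)\ge\tfrac19e^{-C_0k^2/n}\ \text{ if }k<n.\tag{2}$$

For every $u\ge0$,
$$\max\{1-u,\ \tfrac1{18}e^{-u}\}\ge e^{-7u}.\tag{3}$$
Indeed, the first term suffices when $u\le1/2$, and the second suffices otherwise. Inequalities (2) and (3) prove the lower bound.

The upper bound follows from Theorem 5.4 with $q$ large enough that $\Psi=k^2$. The proof of that theorem does not use this corollary. ∎

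## C Missing Proofs in Section 5

### C.1 Proof of Lemma 5.2

The assumption $a\ge30\kappa$ gives $m\le n$. Since $a\le n$ and $\kappa\ge\ln2$, we have $30\kappa\le x\le30\kappa+1\le32\kappa$. In particular, $x>20$.

Put $\rho=m/n=x/a$. Every set $U$ satisfies $\Pr[U\subseteq R]\le\rho^{|U|}$. For a query $v$ with owner $i$,
$$\mathbb E\big[\mathbf 1\{i\in R\}\,2^{|\mathcal A(v)\cap R|}\big]=2\sum_{U\subseteq\mathcal A(v)\setminus\{i\}}\Pr[U\cup\{i\}\subseteq R]\le2\rho(1+\rho)^a\le2\rho e^x.$$
Also $q\rho=(q/a)x\le xe^\kappa\le xe^{x/30}$. Markov's inequality and a union bound over the queries give
$$\Pr[h(R)\ge2x+z]\le2x\,e^{31x/30}\,4^{-x}\,2^{-z}\le2x\,e^{-x/3}\,2^{-z}\le2^{-z-1}.\qquad∎$$

### C.2 Proof of Theorem 5.1

By (3), it suffices to find an absolute constant $C_1$ such that
$$\operatorname{Reg}(q,d,a)\ge1-C_1\Psi/n,\qquad\operatorname{Reg}(q,d,a)\ge\tfrac1{18}e^{-C_1\Psi/n}\ \text{ if }a\le n/2.\tag{4}$$
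Let $k=\min\{d,a\}$.

**Case 1: $k^2\le30a\kappa$.** Then $k^2\le30\Psi$, and (4) follows from (2).

**Case 2: $k^2>30a\kappa$.** Then $a>30\kappa$ and $\Psi=a\kappa$. Take $m$, $x$ and the random set $R$ from Lemma 5.2. Note that
$$x^2/m=xa/n\le32\Psi/n.$$

For the first bound, nature uses the structure of Lemma 4.2(b) on $R$, with parameter $x$. By Lemma 4.1, every deterministic aggregator meeting the budgets has expected loss at least
$$1-\frac{4\,\mathbb E(h(R)+x)^3}{xm}.$$
Lemma 5.2 bounds the third moment of $(h(R)-2x)_+$ by an absolute constant. Since $x>20$, it follows that $\mathbb E(h(R)+x)^3=O(x^3)$. The expected loss is thus at least $1-O(x^2/m)\ge1-O(\Psi/n)$.

For the second bound, suppose $a\le n/2$, so that $2x\le m$. Put $k'=\lceil2x\rceil-1$, which satisfies $k'<2x\le m$. Nature uses the structure of Lemma 4.2(a) on $R$, with degree $k'$.

By Lemma 5.2, $h(R)\le k'$ with probability at least $1/2$. By Lemma 4.1 and (1), the expected loss is at least
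$$\tfrac12E(m,k')^2\ge\tfrac1{18}e^{-4C_0x^2/m}\ge\tfrac1{18}e^{-128C_0\Psi/n}.$$

Neither distribution depends on the aggregator, so Yao's principle gives (4). ∎

### C.3 Proof of Lemma 5.3

Fix $T$ and one panel. Let $z_t$ be the coefficient of $X_T$ in $Y-A_t$. Let $\hat\lambda_t$ be the fraction of the draws in round $t$ that belong to $T$.

Conditioning on $S_i$ keeps $X_T$ if $i\in T$ and removes it otherwise. The coefficient of $X_T$ in $B_t$ is therefore $\hat\lambda_tz_t$. With $\xi_t=(\lambda-\hat\lambda_t)z_t$, we obtain
$$z_0=1,\qquad z_1=1-\lambda+\xi_0,\qquad z_{t+1}=2(1-\lambda)z_t-z_{t-1}+2\xi_t.$$
The variable $\hat\lambda_t$ is independent of earlier rounds, has mean $\lambda$, and has variance at most $\lambda/s$. Hence the $\xi_t$ are martingale differences, and $\mathbb E\xi_t^2\le(\lambda/s)\,\mathbb Ez_t^2$.

Write $\cos\varphi=1-\lambda$ with $0<\varphi\le\pi/2$, and put $u_j=\sin(j\varphi)/\sin\varphi$. Solving the recurrence gives
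$$z_t=\chi_t(\lambda)+u_t\xi_0+2\sum_{j=1}^{t-1}u_{t-j}\xi_j.$$
In particular, $\mathbb Ez_t=\chi_t(\lambda)\in[-1,1]$.

We have $|u_j|\le j$ and $\sin^2\varphi=\lambda(2-\lambda)\ge\lambda$. Thus $\lambda u_j^2\le\tau$ for $j\le k$. The variances $V_t=\operatorname{Var}z_t$ therefore satisfy
$$V_t\le\frac{4\tau}s\sum_{j<t}(1+V_j)\qquad(t\le k).$$
By induction, $1+V_t\le(1+4\tau/s)^t$. Convexity and $\tau\le1$ then give
$$V_t\le e^{4\tau k/s}-1\le\tau(e^{4k/s}-1).$$

Since $\sum_tc_t=P(0)=1$, the panel's residual coefficient is $\sum_tc_tz_t$. Its mean is $P(\lambda)$. By the triangle inequality in $L^2$, its variance is at most $\|P\|^2\tau(e^{4k/s}-1)$. Averaging $M$ independent panels divides the variance by $M$. ∎

### C.4 Proof of Theorem 5.4

We first construct two polynomials, one for low accuracy and one for high accuracy.

**Lemma C.1.** *Let $P_k=\frac12+\frac1{2k}\sum_{t=1}^k\chi_t$. Then $P_k(0)=\|P_k\|=1$. For $0<\lambda\le1$,*
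$$0\le P_k(\lambda)\le1-\tfrac1{16}\min\{1,k^2\lambda\}.$$

*Proof.* Only the last inequality needs an argument. Put $\mu=\frac1k\sum_{t=1}^k(1-\cos t\varphi)$, so that $P_k=1-\mu/2$.

If $k\varphi\le\pi$, use $1-\cos y\ge2y^2/\pi^2$ on $[0,\pi]$ and $\varphi^2\ge2\lambda$. These give $\mu\ge4k^2\lambda/(3\pi^2)\ge k^2\lambda/8$.

If $k\varphi>\pi$, then
$$\sum_{t=1}^k\cos t\varphi\le\frac1{2\sin(\varphi/2)}\le\frac\pi{2\varphi}<\frac k2,$$
so $\mu\ge1/2$. ∎

**Lemma C.2.** *For every integer $1\le\ell\le n$, there is a polynomial $P$ of degree at most $5\sqrt{n\ell}$ with*
$$P(0)=1,\qquad\|P\|\le4^\ell,\qquad|P(w/n)|\le e^{-\ell}\ \text{ for all }w\in[n].$$

*Proof.* Let $K=\lceil4\sqrt{n/\ell}\,\rceil$. The normalized Fejér kernel is
$$F(\lambda)=\frac{1-\chi_K(\lambda)}{K^2\lambda}=\frac1K+\frac2K\sum_{t=1}^{K-1}\Big(1-\frac tK\Big)\chi_t(\lambda).$$
It satisfies $F(0)=\|F\|=1$ and $0\le F(w/n)\le\ell/(8w)$. Define
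$$P(\lambda)=\prod_{j=1}^\ell\Big[\Big(1-\frac{n\lambda}j\Big)F(\lambda)\Big].$$
Its degree is $\ell K\le5\sqrt{n\ell}$, and $P(0)=1$.

For $1\le w\le\ell$, we have $P(w/n)=0$. For $w>\ell$,
$$|P(w/n)|\le\binom{w-1}\ell\Big(\frac\ell{8w}\Big)^\ell\le\Big(\frac e8\Big)^\ell\le e^{-\ell}.$$

The norm is submultiplicative, because $\chi_i\chi_j=(\chi_{i+j}+\chi_{|i-j|})/2$. The $j$th factor of $P$ equals $F-\frac n{jK^2}(1-\chi_K)$, so its norm is at most $1+\ell/j$. Hence $\|P\|\le\binom{2\ell}\ell\le4^\ell$. ∎

We now choose the parameters. For any integer $1\le k\le\sqrt\Psi$, take $s=\lfloor a/k\rfloor$ and $M=\lfloor q/a\rfloor$. Both are positive, and the momentum aggregator meets the budgets. Moreover,
$$\frac{4k}s\le\frac{8k^2}a,\qquad M\ge\frac q{2a}\ge\frac{e^\kappa}4.\tag{5}$$

**Case 1: $\Psi<1024$.** Output the forecast of one uniformly random expert. Then $\mathbb E\,r(T)^2=1-|T|/n$, so the regret is $1-1/n\le e^{-\Psi/(1024n)}$.

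**Case 2: $1024\le\Psi<300n$.** Use $P_k$ with $k=\lfloor\sqrt\Psi/32\rfloor$, so that $k^2\ge\Psi/4096$. By (5), $4k/s\le\kappa/128$. Bernoulli's inequality gives
$$e^{4k/s}-1\le(1+q/a)^{1/128}-1\le\frac q{128a}\le\frac M{64}.$$
Lemmas 5.3 and C.1 now give
$$\mathbb E\,r(T)^2\le1-\frac\tau{16}+\frac\tau{64}\le1-\frac\tau{32}.$$
Since $\tau\ge\min\{1,k^2/n\}\ge\Psi/(4096n)$, the regret is at most $1-2^{-17}\Psi/n$.

**Case 3: $\Psi\ge300n$.** Put $\ell=\lfloor\Psi/(300n)\rfloor$. Since $\Psi\le n^2$, we have $1\le\ell\le n$. Use the polynomial of Lemma C.2, whose degree $k$ satisfies $k^2\le25n\ell\le\Psi$.

By (5), $4k/s\le200n\ell/a$. On the other hand, $\kappa\ge\Psi/a\ge300n\ell/a$. Using $a\le n$, Lemma 5.3 bounds the regret by
$$e^{-2\ell}+4\cdot16^\ell e^{-100n\ell/a}\le e^{-\ell}\le e^{-\Psi/(600n)}.$$

In every case, the regret is at most $\exp(-2^{-17}\Psi/n)$. ∎

## D Missing Proofs in Section 6

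### D.1 Proof of Theorem 6.1

Linear aggregators can be run in sequence. Each uses the current residual $Y-A$ as its target, and its output is added to $A$. The numbers of queries add, the orders at most add, and the residual coefficients multiply. With independent random choices, the second moments of these coefficients also multiply. We use two kinds of stages.

**Exact stages.** For each $j=1,\dots,\ell$, ask all $n$ experts to predict the residual, and output $1/j$ times the sum of their answers. This multiplies $r(T)$ by $1-|T|/j$. These stages use $n\ell$ queries and have total order $\ell$.

**Momentum stages.** A stage of length $k$ is the momentum aggregator with $P=P_k$, $s=256k$ and $M=1$. It uses $256k^2$ queries. Since $e^{1/64}-1\le1/32$, Lemmas 5.3 and C.1 show that it multiplies $\mathbb E\,r(T)^2$ by at most
$$1-\tfrac1{32}\min\{1,k^2|T|/n\}.$$
For each $j=0,\dots,\lfloor\log_2(n/\ell)\rfloor$, run $160\ell$ stages of length
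$$k_j=\Big\lceil\sqrt{n/(2^j\ell)}\Big\rceil\le2\sqrt{n/(2^j\ell)}.$$
Summing the geometric series, these stages use $O(n)$ queries and have total order $O(\sqrt{n\ell})$.

**The regret.** Let $w=|T|$. If $w\le\ell$, an exact stage makes $r(T)=0$.

Otherwise, let $J=1+\lfloor\log_2(w/\ell)\rfloor$. The exact stages multiply the second moment by
$$\binom{w-1}\ell^2\le(e\,2^J)^{2\ell}\le e^{4J\ell}.$$
For each $j<J$ we have $k_j^2w/n\ge1$. The corresponding momentum stages together multiply the second moment by at most $(31/32)^{160J\ell}\le e^{-5J\ell}$. The remaining stages do not increase it. Hence $\mathbb E\,r(T)^2\le e^{-J\ell}\le e^{-\ell}$.

**Optimality of the order.** Suppose an aggregator of order $d$ has regret at most $e^{-\ell}$. If $d<n$, Corollary 4.5 with $a=n$ gives $d=\Omega(\sqrt{n\ell})$. If $d\ge n$, the same bound holds because $\ell\le n$. ∎
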